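\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\NG}{\mathcal N}
\newcommand{\Rel}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ir}{\mathfrak r}
\newcommand{\m}{\mathfrak m}
\newcommand{\JRadCe}{\mathrm{Rad}^C}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\RCent}{C-Spec}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Essential primes and central seminormality]{Essential primes and the decomposition of the central seminormalization}
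\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monnier proved that the central seminormalization of a noetherian real domain in a finite extension is reached by a birational gluing and finitely many elementary central gluings. We give a decomposition for an arbitrary extension of domains. It is indexed by a canonical set of central primes, which we characterize by a connectedness property of the geometric fibres. A finite sequence of gluings reaches the central seminormalization exactly when it uses all of these primes. Their number is finite for every finite type extension of a noetherian domain, for every extension of a noetherian semi-local domain, and for every finite extension of a domain with noetherian central spectrum. Counterexamples delimit these hypotheses. We also prove that central seminormalization always commutes with localization.
\end{abstract}

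\maketitle

\section{Introduction}

This paper deals with the structure of the central seminormalization, a real counterpart of the seminormalization of Andreotti and Bombieri \cite{AB} and Traverso \cite{T}. The classical seminormalization of a ring $A$ in an integral extension $B$ is cut out of $B$ by one gluing condition for each prime ideal of $A$. Traverso showed that finitely many gluings suffice when $A$ is noetherian and $B$ is finite over $A$ \cite[Thm. 2.1]{T}. Gluings were studied further by Yanagihara \cite{Ya}, and Yoshida \cite{Yo} related birational integral extensions to the primes of depth one. An account of this theory can be found in \cite{V}.

In real algebra the prime ideals are replaced by the central ones. For an irreducible affine variety over $\R$, these correspond to the irreducible subvarieties in which the limits of smooth real points of the variety are Zariski dense. Fichou, Monnier and Quarez \cite{FMQ} defined the central seminormalization of a domain inside its integral closure. Monnier \cite{Mo} constructed the central seminormalization $A^{s_c,*}_B$ for any extension of domains $A\to B$. His main theorem is the analogue of Traverso's: if $A$ is real and \emph{noetherian} and $B$ is \emph{finite} over $A$, then one passes from $B$ to $A^{s_c,*}_B$ by a birational gluing and finitely many elementary central gluings \cite[Thms. 6.23, 6.25]{Mo}. The primes are found by induction from conductors of $A^{s_c,*}_B$, the ring that one wants to compute. To our knowledge, later work on related questions \cite{Be,FMQ2,FMQ3} has not weakened the hypotheses of this theorem. Our aim is to treat all extensions, to determine exactly which gluings are needed, and to find out when finitely many suffice.

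Section \ref{sec2} collects the facts on central ideals that we use. In Section \ref{sec3} we attach to an extension of a real domain $A$ a set $\Ess(A,B)$ of central primes of $A$, called essential. A prime is essential if the gluing over it does not follow from the gluings over smaller primes. We characterize these primes without reference to $A^{s_c,*}_B$: a prime with finite geometric fibre is essential if and only if the central points of this fibre meet several components of an explicit graph (Theorem \ref{graph}). The tool is the map $b\mapsto b\otimes1-1\otimes b$, which Manaresi \cite{Ma} used to describe weak normalization (see also \cite{BFMQ}). Section \ref{sec4} contains two topological results that take the place of the finiteness of the integral closure.

The principal results are in Section \ref{sec5}. Let $A\to B$ be any extension of domains with $A$ real. Let $B_1$ be the integral and birational closure of $A$ in $B$, which is the birational gluing when $B$ is integral over $A$. Theorem \ref{main} says that $A^{s_c,*}_B$ is the gluing of $B_1$ over $\Ess(A,B)$. It also says that a finite sequence of elementary central gluings leads from $B_1$ to $A^{s_c,*}_B$ \emph{if and only if} it uses every essential prime. So a shortest decomposition is unique up to order. Theorem \ref{finite} says that $\Ess(A,B)$ is finite in each of the following cases:
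\begin{enumerate}
\item[1)] $A$ is noetherian and $B$ is of finite type over $A$;
\item[2)] $A$ is noetherian and semi-local, and $B$ is arbitrary;
\item[3)] $A$ is noetherian and $A_f\to(B_1)_f$ is subintegral for some $f\neq0$, which holds for every $B$ if some $A_f$ is integrally closed;
\item[4)] the central spectrum of $A$ is a noetherian space and $B$ is finite over $A$.
\end{enumerate}
Each of 1), 3) and 4) contains Monnier's theorem. In the first three cases $B_1$ need not be finite over $A$. We then show that the chain condition in 4) is the exact condition on a base ring for such a theorem to hold (Theorem \ref{acc}). We also show that a finite decomposition may fail to exist for a noetherian domain of dimension two and its fraction field, and that 1) and 4) cannot be merged.

In Section \ref{sec6} we prove that central seminormalization commutes with localization for every extension of domains. This was known when $A$ is a Nagata ring and $B$ is essentially of finite type over $A$ \cite[Thm. 7.2]{Mo}.

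\section{Central ideals and central gluings}\label{sec2}

As in \cite{Mo}, rings are commutative $\mathbb Q$-algebras. Extensions are injective, and multiplicative subsets do not contain $0$. We write $\K(A)$ for the fraction field of a domain $A$, $k(\p)$ for the residue field at $\p$, and $\V(f)$, $\D(f)$ for the usual closed and open subsets of a spectrum.

\subsection{Central seminormalization}

An ideal $I$ of a domain $A$ is \emph{central} if $a^2+t\in I$, with $a\in A$ and $t$ a sum of squares in $\K(A)$, implies $a\in I$. The central primes form the subspace $\RCent A$ of $\Sp A$. The domain $A$ is \emph{real} if $\K(A)$ is a formally real field.

\begin{prop}[{\cite[Props. 3.14, 3.16, 4.1, 4.3]{Mo}}]\label{recall}
Let $A\to B$ be an extension of domains.
\begin{enumerate}
\item[1)] The central ideals of $A$ are the intersections of central primes.
\item[2)] $A$ is real if and only if $(0)$ is central.
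\item[3)] A central prime of $B$ contracts to a central prime of $A$.
\item[4)] If $A\to B$ is integral and birational, then $\RCent B\to\RCent A$ is onto.
\end{enumerate}
\end{prop}

By 1), the space $\RCent A$ is noetherian if and only if the central ideals of $A$ satisfy the ascending chain condition.

An extension $A\to B$ is \emph{centrally subintegral} if it is integral and $\RCent B\to\RCent A$ is a bijection inducing isomorphisms of residue fields. The \emph{central seminormalization} $A^{s_c,*}_B$ is the largest intermediate ring that is centrally subintegral over $A$. If it equals $A$, then $A$ is called \emph{$s_c$-normal} in $B$. We denote by $A'_B$ the integral closure of $A$ in $B$, and by $\widetilde A'_B=A'_B\cap\K(A)$ the \emph{integral and birational closure}.

For an integral extension $A\to B$ and $\p\in\RCent A$, the \emph{elementary central gluing} of $B$ over $\p$ is the ring
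$$A^{s_c,\p}_B=B\cap\big(A_\p+\JRadCe(B_\p)\big),$$
where $\JRadCe(B_\p)$ is the intersection of the central maximal ideals of $B_\p$. For finite extensions this agrees with the definition by a fibre product \cite[Prop. 6.16]{Mo}. For $\Sigma\subset\RCent A$ we put
$$A^{s_c,\Sigma}_B=\bigcap_{\p\in\Sigma}A^{s_c,\p}_B,$$
the empty intersection being $B$.

\begin{thm}[{\cite[Thm. 5.34]{Mo}}]\label{exist}
Let $A\to B$ be an extension of domains. If $A$ is not real, then $A^{s_c,*}_B=A'_B$. If $A$ is real, then $A^{s_c,*}_B$ is the intersection of the elementary central gluings of $\widetilde A'_B$ over all the central primes of $A$.
\end{thm}

\begin{lem}\label{basic}
Let $A$ be a real domain with fraction field $K$, and let $\p\in\Sp A$.
\begin{enumerate}
\item[1)] If $S$ is a multiplicative subset disjoint from $\p$, then $\p$ is central if and only if $S^{-1}\p$ is central.
\item[2)] Let $c\in K$, and let $R$ be a subring of $K[X]$ such that $g(c)\in A$ for all $g\in R$. If $\p$ is central, then $\{g\in R\mid g(c)\in\p\}$ is a central prime of $R$.
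\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\p$ is central and $(a/s)^2+t=p/s'$, with $p\in\p$, $s,s'\in S$ and $t$ a sum of squares in $K$. Then $(as')^2+(ss')^2t\in\p$, so $a\in\p$. The converse follows by contraction, and we get 1).

Let $t\in R$ be a sum of squares of elements of $K(X)$. Since $K$ is formally real, none of these elements has a pole at $c$, so $t(c)$ is a sum of squares in $K$. Hence $(g^2+t)(c)\in\p$ implies $g(c)\in\p$, which is 2).
\end{proof}

\subsection{Proconstructible sets}

The constructible topology on $\Sp R$ is generated by the sets $\V(f)$ and $\D(f)$. It is compact and Hausdorff \cite[Tag 0901]{St}, and ring morphisms induce continuous maps. Its closed sets are called \emph{proconstructible}. They include the finite sets, and they are preserved by images and preimages under these maps. All other topological terms refer to the Zariski topology.

For a domain $A$, the set $\RCent A$ is proconstructible. Indeed it is the intersection of the sets $\V(a)\cup\D(a^2+t)$, where $a,t\in A$ and $t$ is a sum of squares in $\K(A)$.

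\begin{lem}\label{procons}
Let $Z\subset\Sp R$ be proconstructible and put $I=\bigcap_{\p\in Z}\p$. Every prime containing $I$ contains an element of $Z$. Hence the minimal elements of $Z$ are the minimal primes over $I$, and every element of $Z$ contains one of them. If $Z$ is noetherian, they are finite in number.
\end{lem}

\begin{proof}
Let $\q\supset I$ be prime. The sets $Z\cap\D(s)$, $s\notin\q$, are non-empty and proconstructible, and they form a family stable under finite intersections. By compactness they have a common point, which is contained in $\q$. If $Z$ is noetherian, it is a finite union of irreducible sets, so $I$ is a finite intersection of primes.
\end{proof}

\section{Essential primes}\label{sec3}

\subsection{Geometric fibres}\label{fibres}

Let $A\to B$ be an integral extension of domains and let $\p\in\Sp A$. Fix an algebraic closure $\Omega_\p$ of $k(\p)$. The \emph{geometric fibre} $F_\p(B)$ is the set of $A$-algebra morphisms $B\to\Omega_\p$. We identify it with the non-empty profinite space $\Sp(B\otimes_A\Omega_\p)$. A point of $F_\p(B)$ is \emph{central} if its kernel is a central prime of $B$. These points form a subset $F^c_\p(B)$.

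Let $\pi:\Sp(B\otimes_AB)\to\Sp A$ be the natural map. The primes in $\pi^{-1}(\p)$ are the kernels of the morphisms $x\otimes y:B\otimes_AB\to\Omega_\p$, for $x,y\in F_\p(B)$.

We shall use the strict henselization $H$ of $A_\p$. It is a flat local $A$-algebra with maximal ideal $\p H$ and residue field $\Omega_\p$, and it is noetherian if $A$ is. Since $B\otimes_AH$ is integral over $H$, every idempotent of $B\otimes_A\Omega_\p$ lifts to an idempotent of $B\otimes_AH$ \cite[Tag 09XI]{St}.

\begin{lem}\label{constant}
Let $\p\in\RCent A$ and $b\in B$. Then $b\in A^{s_c,\p}_B$ if and only if $x\mapsto x(b)$ is constant on $F^c_\p(B)$.
\end{lem}

\begin{proof}
The central maximal ideals of $B_\p$ are the extensions of the central primes of $B$ lying over $\p$ (Lemma \ref{basic}; there are none if $B$ is not real). So $b\in A^{s_c,\p}_B$ means that all the $x(b)$, $x\in F^c_\p(B)$, are equal to one element of $k(\p)$. Now $F^c_\p(B)$ is stable under the Galois group of $\Omega_\p$ over $k(\p)$. As the characteristic is zero, a common value necessarily lies in $k(\p)$.
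\end{proof}

\subsection{The locus where an element is not glued}

For the rest of this section, $A\to B$ is an \emph{integral and birational} extension of real domains. We begin by recalling why gluings commute (compare \cite[Lem. 6.28]{Mo}).

\begin{lem}\label{commute}
If $D$ is an intermediate ring and $\p\in\RCent A$, then $A^{s_c,\p}_D=D\cap A^{s_c,\p}_B$. Consequently, gluing $B$ successively over $\p_1,\ldots,\p_n$ gives the ring $A^{s_c,\{\p_1,\ldots,\p_n\}}_B$.
\end{lem}

\begin{proof}
Restriction maps $F^c_\p(B)$ to $F^c_\p(D)$. This map is onto, because a central prime $\q$ of $D$ lies under a central prime $\q'$ of $B$, and an embedding of $k(\q)$ in $\Omega_\p$ extends to the algebraic extension $k(\q')$. We conclude by Lemma \ref{constant}.
\end{proof}

Let $\Rel(B)$ be the set of primes of $B\otimes_AB$ whose contractions to the two factors $B$ are both central. It is proconstructible, and $\pi$ maps it into $\RCent A$. For $b\in B$ we put
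$$\delta(b)=b\otimes1-1\otimes b,\qquad \NG(b)=\{\p\in\RCent A\mid b\notin A^{s_c,\p}_B\}.$$

\begin{prop}\label{locus}
For $b\in B$ we have $\NG(b)=\pi\big(\Rel(B)\cap\D(\delta(b))\big)$. In particular $\NG(b)$ is proconstructible, and $\NG(ab)=\NG(b)\cap\D(a)$ for $a\in A$.
\end{prop}

\begin{proof}
The elements of $\Rel(B)$ over $\p$ are the kernels of the $x\otimes y$ with $x,y\in F^c_\p(B)$, and $(x\otimes y)(\delta(b))=x(b)-y(b)$. So the formula follows from Lemma \ref{constant}. The last assertion holds because $\delta$ is $A$-linear.
\end{proof}

\begin{defn}\label{defess}
A central prime $\p$ of $A$ is \emph{essential} if it is a minimal element of $\NG(b)$ for some $b\in B$. Equivalently,
$$\bigcap_{\p'\in\RCent A,\ \p'\subsetneq\p}A^{s_c,\p'}_B\ \not\subset\ A^{s_c,\p}_B.$$
The set of essential primes is denoted by $\Ess(A,B)$. For an arbitrary extension of domains $A\to B$ with $A$ real, we set $\Ess(A,B)=\Ess(A,\widetilde A'_B)$.
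\end{defn}

The null ideal is never essential, since its geometric fibre is a single point.

\begin{prop}\label{candidates}
Every essential prime is the image under $\pi$ of a minimal element of $\Rel(B)$. In particular, if the space $\Rel(B)$ is noetherian, then $\Ess(A,B)$ is finite.
\end{prop}

\begin{proof}
Let $\p$ be minimal in $\NG(b)$. Write $\p=\pi(\ir')$ with $\ir'\in\Rel(B)$ and $\delta(b)\notin\ir'$. By Lemma \ref{procons}, $\ir'$ contains a minimal element $\ir$ of $\Rel(B)$. Then $\pi(\ir)\in\NG(b)$ and $\pi(\ir)\subset\p$, so $\pi(\ir)=\p$. The same lemma gives the second assertion.
\end{proof}

\subsection{A connectedness criterion}

We now decide which of the candidates given by Proposition \ref{candidates} are essential. For $\p\in\RCent A$, let $J_\p$ be the intersection of the primes $\ir\in\Rel(B)$ such that $\pi(\ir)\subsetneq\p$.

\begin{defn}
Two points $x,y\in F_\p(B)$, central or not, are \emph{linked} if $x\otimes y$ vanishes on $J_\p$. We denote by $\Gamma_\p$ the graph on $F_\p(B)$ whose edges are the linked pairs.
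\end{defn}

\begin{thm}\label{graph}
Let $\p\in\RCent A$. The following are equivalent:
\begin{enumerate}
\item[1)] $\p$ is essential.
\item[2)] There is a locally constant function $F_\p(B)\to\{0,1\}$ that takes equal values at linked points and is not constant on $F^c_\p(B)$.
\end{enumerate}
When $F_\p(B)$ is finite, they hold if and only if $F^c_\p(B)$ meets at least two connected components of $\Gamma_\p$.
\end{thm}

\begin{proof}
Put $M=(B\otimes_AB)/J_\p$, and let $G$ be the kernel of the $A$-linear map $B\to M$ induced by $\delta$. By Proposition \ref{locus}, $G$ is the intersection of the gluings of $B$ over the central primes $\p'\subsetneq\p$. So 1) means that $x_0(b)\neq y_0(b)$ for some $b\in G$ and some $x_0,y_0\in F^c_\p(B)$.

Suppose this holds. The function $x\mapsto x(b)$ has closed fibres, and it takes finitely many values because $b$ is integral over $A$. It is therefore locally constant. It takes equal values at linked points because $\delta(b)\in J_\p$. Hence the characteristic function of $\{x\mid x(b)=x_0(b)\}$ satisfies 2).

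Conversely, let $\chi$ be a function as in 2). It defines an idempotent of $B\otimes_A\Omega_\p$, which we lift to an idempotent $e$ of $B\otimes_AH$, where $H$ is the strict henselization of $A_\p$. Let $e_1,e_2$ be the images of $e$ under the two natural morphisms $B\otimes_AH\to M\otimes_AH$, and put $\epsilon=e_1-e_2$.

The ring $M\otimes_AH$ is integral over the local ring $H$, so its maximal ideals correspond to the linked pairs $(x,y)$. The value of $\epsilon$ at such a pair is $\chi(x)-\chi(y)=0$. Thus $1-\epsilon^2$ is a unit. A difference of two idempotents satisfies $\epsilon^3=\epsilon$, so $\epsilon=0$. By flatness of $H$, this says that $e\in G\otimes_AH$.

Write $e=\sum b_i\otimes h_i$ with $b_i\in G$. Then $\chi(x)=\sum x(b_i)\overline{h_i}$, where $\overline{h_i}\in\Omega_\p$ is the class of $h_i$. Since $\chi$ is not constant on $F^c_\p(B)$, one of the $b_i$ separates two central points. This proves 1).
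\end{proof}

\begin{rem}\label{compute}
Suppose that $A$ is noetherian and $B$ is finite. The set of primes defining $J_\p$ is then proconstructible. By Lemma \ref{procons} and incomparability, $x$ and $y$ are linked exactly when $\ker(x\otimes y)$ strictly contains a minimal element of $\Rel(B)$.

These minimal elements can be found as follows. Start with the minimal primes of $B\otimes_AB$. Whenever a prime $\ir$ in the list is not in $\Rel(B)$, replace it by the minimal primes over $\ir+I_1\otimes B+B\otimes I_2$, where $I_1,I_2$ are the smallest central ideals containing the two contractions of $\ir$. This ideal is strictly larger than $\ir$, and it lies in every element of $\Rel(B)$ containing $\ir$. So the process ends with a finite subset of $\Rel(B)$ containing all the minimal elements.
\end{rem}

\begin{ex}
Let $A=\R[s^2,s^3-s,t^2,t^3-t]$, the coordinate ring of a product of two nodal cubics, and let $B=\R[s,t]$. The irreducible components of $\Sp(B\otimes_AB)$ are the diagonal, four lines and four points, and their generic points all lie in $\Rel(B)$. The lines lie over the two double curves, which are essential. The four points lie over the point $\m$ where these curves meet. The fibre over $\m$ consists of the points $(\pm1,\pm1)$, and two of them are linked when they share a coordinate. So $\Gamma_\m$ is connected, and the candidate $\m$ is not essential.
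\end{ex}

\begin{ex}\label{surface}
Let $B=\R[z,t]$ and $A=\R[z,u,v]$, where $u=t^2-1$ and $v=(u^2+z^2)t$. The only central prime of $A$ containing $u^2+z^2$ is $\m=(z,u,v)$, and $A_\p=B_\p$ at the other central primes. The two central primes $(z,t\pm1)$ lie over $\m$. Hence $\Ess(A,B)=\{\m\}$. Since $A$ is a hypersurface ring, $A_\m$ has depth two. Thus essential primes need not have depth one.
\end{ex}

\section{Integral extensions and noetherian properties}\label{sec4}

By Proposition \ref{candidates}, finiteness of $\Ess(A,B)$ follows from a topological property of $\Sp(B\otimes_AB)$. We give two ways to obtain it. The first is a version for subspaces of a theorem of Ohm and Pendleton \cite{OP}. It uses generic freeness in the following form: if $R$ is an algebra of finite type over a domain $A$, then $R_s$ is a free $A_s$-module for some $s\neq0$ \cite[Tag 051T]{St}.

\begin{lem}\label{preimage}
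Let $R$ be an algebra of finite type over a ring $A$, and let $Z$ be a noetherian subspace of $\Sp A$. Then the preimage $Z_R$ of $Z$ in $\Sp R$ is noetherian.
\end{lem}

\begin{proof}
By noetherian induction we may assume the result for the proper closed subsets of $Z$, and then that $Z$ is irreducible. After dividing by the prime $\bigcap_{\p\in Z}\p$, the ring $A$ is a domain and $Z$ is dense in $\Sp A$.

Consider a decreasing sequence of closed subsets $\V(I_n)\cap Z_R$, with $(I_n)$ an increasing sequence of ideals of $R$. The ring $R\otimes_A\K(A)$ is noetherian, so there is $m$ such that $I_n/I_m$ is a torsion $A$-module for all $n\geq m$. Choose $s\neq0$ such that $(R/I_m)_s$ is free over $A_s$. Then $(I_n)_s=(I_m)_s$ for $n\geq m$, so the sequence is stationary over $Z\cap\D(s)$. It is stationary over $Z\cap\V(s)\neq Z$ by the induction hypothesis.
\end{proof}

Recall that an integral extension $A\to B$ is \emph{subintegral} if $\Sp B\to\Sp A$ is a bijection inducing isomorphisms of residue fields. This map is then a universal homeomorphism. In characteristic zero, subintegrality means that every geometric fibre is a single point. Equivalently, two morphisms from $B$ to a field are equal as soon as they agree on $A$.

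The first case of the next proposition is classical, see \cite[\S23.2]{EGA}, and we include its proof for completeness. The second rests on Hartshorne's theorem that a noetherian local ring of depth at least two has a connected punctured spectrum \cite{Ha}, \cite[Tag 0BLR]{St}. Related results on topological normality are in \cite{Ko}.

\begin{prop}\label{topfinite}
Let $A\to B$ be an integral and birational extension of domains, with $A$ noetherian. Assume one of the following:
\begin{enumerate}
\item[1)] $A$ is semi-local.
\item[2)] $A_f\to B_f$ is subintegral for some non-zero $f\in A$.
\end{enumerate}
Then there is an intermediate ring $D$, finite over $A$, such that $D\to B$ is subintegral. Consequently $\Sp(B\otimes_AB)$ is noetherian.
\end{prop}

\begin{proof}
Given such a $D$, the map $\Sp(B\otimes_AB)\to\Sp(D\otimes_AD)$ is a composite of two base changes of a universal homeomorphism, and $D\otimes_AD$ is a noetherian ring. So it is enough to find $D$.

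Assume 1). Let $\widehat A$ be the completion of $A$ along its Jacobson radical, and put $T=\widehat A_{\rm red}$. By Nagata's theorem \cite[Tag 032W]{St}, the integral closure $T'$ of $T$ in its total ring of fractions is finite over $\widehat A$. By flatness, the non-zero elements of $A$ lie in no minimal prime of $\widehat A$, so $\K(A)\otimes_AT$ embeds in this total ring of fractions. The morphism
$$B\otimes_A\widehat A\ \subset\ \K(A)\otimes_A\widehat A\ \longrightarrow\ \K(A)\otimes_AT$$
has a kernel consisting of nilpotents. Its image lies in $T'$, hence is finite over $\widehat A$. So there is a finite intermediate ring $D$ such that $B\otimes_A\widehat A$ is the sum of its nilradical and $D\otimes_A\widehat A$.

Let $x,y:B\to L$ be morphisms into a field that agree on $D$. Since $\widehat A$ is faithfully flat, we may enlarge $L$ so that $A\to L$ extends to $\widehat A$. Then $x$ and $y$ extend to $\widehat A$-morphisms $B\otimes_A\widehat A\to L$. These agree on $D\otimes_A\widehat A$ and kill the nilpotents, so $x=y$. Thus $D\to B$ is subintegral.

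Assume 2). For a finite intermediate ring $D$, let $W(D)$ be the set of primes of $D$ whose geometric fibre for $D\to B$ has at least two points. We have $W(D)\subset\V(f)$. We claim that every minimal element $\q$ of $W(D)$ is associated to $D/fD$.

If not, $D_\q$ has depth at least two, and so does its strict henselization $H$. The punctured spectrum $U$ of $H$ is then connected. Let $U'$ be its preimage in $\Sp(B\otimes_DH)$. A point of $U$ lies over a prime strictly contained in $\q$, and the geometric fibre of such a prime is a single point. So the continuous closed map $U'\to U$ is bijective, and $U'$ is connected.

On the other hand, the geometric fibre over $\q$ is profinite with at least two points, so $B\otimes_DH$ has an idempotent $e\neq0,1$. By flatness $f$ is not a zero divisor in $B\otimes_DH$. Hence $e$ and $1-e$ remain non-zero in $(B\otimes_DH)_f$, whose spectrum is contained in $U'$. So $e$ disconnects $U'$. This contradiction proves the claim.

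Since $D$ is noetherian, each element of $W(D)$ contains a minimal one, and by the claim the minimal ones are finite in number. Let $W_A(D)$ be the image of $W(D)$ in $\Sp A$. It follows that
\begin{equation}\label{generic}
\text{the generic points of the closure of $W_A(D)$ belong to $W_A(D)$.}
\end{equation}
A prime $\p$ lies in $W_A(D)$ exactly when two distinct points of $F_\p(B)$ agree on $D$. So $W_A(D)$ decreases when $D$ increases.

Choose $D$ such that the closure $Y$ of $W_A(D)$ is minimal. Suppose $Y\neq\emptyset$, and let $\p$ be one of its generic points. Case 1), applied to $A_\p\to B_\p$, gives a finite intermediate ring $D'\supset D$ such that $D'_\p\to B_\p$ is subintegral. Then $\p\notin W_A(D')$, while the closure of $W_A(D')$ is $Y$ by minimality. This contradicts \eqref{generic}. So $W(D)=\emptyset$, and $D\to B$ is subintegral.
\end{proof}

\section{Structural decomposition theorem for arbitrary extensions}\label{sec5}

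\subsection{The canonical decomposition}

If $A$ is not real, then $A^{s_c,*}_B=A'_B$ and there is nothing to glue. So we only consider real domains $A$. Recall that a prime is \emph{weakly associated} to a module if it is minimal over the annihilator of some element.

\begin{thm}\label{main}
Let $A\to B$ be an extension of domains with $A$ real. Put $B_1=\widetilde A'_B$, $C=A^{s_c,*}_B$ and $E=\Ess(A,B)$.
\begin{enumerate}
\item[1)] We have $C=\bigcap_{\p\in E}A^{s_c,\p}_{B_1}$.
\item[2)] For a proconstructible subset $\Sigma$ of $\RCent A$, we have $C=A^{s_c,\Sigma}_{B_1}$ if and only if $E\subset\Sigma$.
\item[3)] Let $\p_1,\ldots,\p_n\in\RCent A$, and let $B_{i+1}$ be the elementary central gluing of $B_i$ over $\p_i$ for $i=1,\ldots,n$. Then $B_{n+1}=C$ if and only if $E\subset\{\p_1,\ldots,\p_n\}$.
\item[4)] $E$ is the set of primes weakly associated to the $A$-module $B_1/C$. If $E$ is finite or $A$ is noetherian, then $E=\Ass_A(B_1/C)$.
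\end{enumerate}
In particular, a finite decomposition exists if and only if $E$ is finite. The shortest ones are then obtained by gluing once over each essential prime, in any order.
\end{thm}

\begin{proof}
We apply Section \ref{sec3} to $A\to B_1$. By Theorem \ref{exist}, an element $b\in B_1$ lies in $C$ if and only if $\NG(b)=\emptyset$. If $\NG(b)\neq\emptyset$, then it has a minimal element by Proposition \ref{locus} and Lemma \ref{procons}, and this element is essential. This proves 1), and also the ``if'' part of 2).

Suppose that $C=A^{s_c,\Sigma}_{B_1}$ with $\Sigma$ proconstructible, and let $\p$ be minimal in $\NG(b)$. For $s\in A\setminus\p$ we have $\p\in\NG(sb)$, so $sb\notin C$, and therefore
$$\Sigma\cap\NG(b)\cap\D(s)=\Sigma\cap\NG(sb)\neq\emptyset.$$
By compactness these sets have a common point $\p'$. Then $\p'\in\NG(b)$ and $\p'\subset\p$, so $\p=\p'\in\Sigma$. This completes the proof of 2). Finite sets are proconstructible, so 3) follows from 2) and Lemma \ref{commute}.

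The annihilator of the class of $b$ in $B_1/C$ is
$$\{a\in A\mid\NG(b)\cap\D(a)=\emptyset\}=\bigcap_{\p\in\NG(b)}\p.$$
By Lemma \ref{procons}, the minimal primes over this radical ideal are the minimal elements of $\NG(b)$. This gives the first assertion of 4). If $E$ is finite or $A$ is noetherian, these minimal primes are finite in number. Let $\p$ be one of them, and take $s\notin\p$ lying in all the others. The annihilator of the class of $sb$ is then $\p$.
\end{proof}

\begin{rem}
By Lemma \ref{commute}, the set $\NG(b)$ does not depend on the integral and birational extension in which $b$ is considered. Hence $\Ess(A,B)\subset\Ess(A,\K(A))$, so one list of primes serves for all extensions of $A$.
\end{rem}

For a noetherian $s_c$-normal ring, each element is subject to only finitely many gluing conditions, whatever $B$ is.

\begin{cor}\label{normalcase}
Let $A\to B$ be an extension of domains, with $A$ real, noetherian and $s_c$-normal in $B$. Put $B_1=\widetilde A'_B$. Then $A$ is the gluing of $B_1$ over $\Ess(A,B)=\Ass_A(B_1/A)$, and a non-zero element of $A$ lies in only finitely many of these primes. Moreover $\Ess(A,B)$ is finite if and only if $B_1$ is finite over $A$.
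\end{cor}

\begin{proof}
The first statement is Theorem \ref{main} with $C=A$. Suppose that the prime $\p=(A:_Ab)$ contains $f\neq0$. Then $fb\in A$ and $\p=(fA:_Afb)$, so $\p$ belongs to the finite set $\Ass_A(A/fA)$.

If $\Ess(A,B)$ is finite, take $f\neq0$ lying in every essential prime. For $b\in B_1$ the set $\NG(fb)$ contains no essential prime, so $fB_1\subset A$ and $B_1$ is finite. The converse is clear.
\end{proof}

\subsection{Finite decompositions}

\begin{thm}\label{finite}
Let $A\to B$ be an extension of domains with $A$ real, and put $B_1=\widetilde A'_B$. Assume one of the following:
\begin{enumerate}
\item[1)] $A$ is noetherian and $B$ is of finite type over $A$.
\item[2)] $A$ is noetherian and semi-local.
\item[3)] $A$ is noetherian and $A_f\to(B_1)_f$ is subintegral for some non-zero $f\in A$.
\item[4)] $\RCent A$ is noetherian and $B$ is finite over $A$.
\end{enumerate}
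Then $\Ess(A,B)$ is finite. Hence $A^{s_c,*}_B$ is obtained from $B_1$ by $|\Ess(A,B)|$ successive elementary central gluings over central primes of $A$, and cannot be obtained by fewer.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{candidates}, it is enough to show that $\Rel(B_1)$ is noetherian. In cases 2) and 3) this follows from Proposition \ref{topfinite}.

In case 1), choose $f\neq0$ such that $B_f$ is free, hence faithfully flat, over $A_f$. If $a,c\in A$, $c\neq0$ and $a/c\in B_f$, then $a\in cB_f\cap A_f=cA_f$. So $(B_1)_f=A_f$, and we are in case 3).

In case 4), the preimage of $\RCent A$ in $\Sp(B\otimes_AB)$ is noetherian by Lemma \ref{preimage}. Since $B$ is integral over $B_1$, the restrictions $F_\p(B)\to F_\p(B_1)$ are onto. So this space maps continuously onto the preimage of $\RCent A$ in $\Sp(B_1\otimes_AB_1)$. The latter is therefore noetherian, and it contains $\Rel(B_1)$.
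\end{proof}

\begin{rem}
In cases 1), 2) and 3) the ring $B_1$ need not be finite over $A$. For instance, Akizuki's construction \cite{Ak}, carried out in $\R[[t]]$, gives a real noetherian local domain $A$ of dimension one with non-finite integral closure, and $B=\K(A)$ is of finite type over $A$. Case 4) applies to the ring of regulous functions on $\R^n$, $n\geq2$, which is not noetherian but has a noetherian spectrum \cite{FHMM}.
\end{rem}

\subsection{Necessity of the hypotheses}

The chain condition in case 4) characterizes the base rings over which finite extensions have finite decompositions.

\begin{thm}\label{acc}
Let $D$ be a real domain. The following are equivalent:
\begin{enumerate}
\item[1)] $\RCent D$ is noetherian.
\item[2)] $\Ess(A,B)$ is finite whenever $D\to A\to B$ are extensions of real domains with $B$ of finite type over $D$ and finite over $A$.
\item[3)] $\Ess(A,D[X])$ is finite for every ring $A$ between $D[X^2]$ and $D[X]$ that is $s_c$-normal in $D[X]$.
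\end{enumerate}
\end{thm}

\begin{proof}
Assume 1), and let $A$ and $B$ be as in 2). The preimage of $\RCent D$ in $\Sp B$ is noetherian by Lemma \ref{preimage}. It maps onto the preimage of $\RCent D$ in $\Sp A$, which contains $\RCent A$. So $\RCent A$ is noetherian, and Theorem \ref{finite} gives 2). Clearly 2) implies 3).

Suppose that 1) fails, and let $(0)\neq I_1\subsetneq I_2\subsetneq\cdots$ be central ideals of $D$. By Proposition \ref{recall} we can choose central primes $\p_n\supset I_n$ and elements $a_n\in I_{n+1}\setminus\p_n$. Note that $a_n\in\p_m$ for $m>n$. Put $B=D[X]$ and
$$A=\{g\in B\mid g(n)-g(-n)\in\p_n\ \text{ for all } n\geq1\}.$$
This ring contains $D[X^2]$ and $I_1X$, so $A\to B$ is finite and birational. The primes $\mathfrak P_n=\{g\in A\mid g(n)\in\p_n\}$ are pairwise distinct, because $X^2-n^2\in\mathfrak P_n$.

By Lemma \ref{basic}, evaluation at $n$ and at $-n$ modulo $\p_n$ gives two central points of $F_{\mathfrak P_n}(B)$. By Lemma \ref{constant} they agree on $A^{s_c,*}_B$ for every $n$. Hence $A^{s_c,*}_B=A$. Now consider
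$$b_n=a_nX\prod_{m=1}^{n-1}(X^2-m^2).$$
We have $b_n(\pm m)\in\p_m$ for $m\neq n$, while $b_n(n)=-b_n(-n)\notin\p_n$. It follows that $(A:_Ab_n)=\mathfrak P_n$. By 4) of Theorem \ref{main} every $\mathfrak P_n$ is essential, so 3) fails.
\end{proof}

One might hope for a finite decomposition for every extension of a noetherian domain. The next result shows that this is false. It also shows that in Theorem \ref{finite} one can replace neither ``finite type'' by ``essentially of finite type'' in 1), nor ``subintegral'' by ``centrally subintegral'' in 3). We apply the method of Hochster \cite{Ho}, over the base $\R[z]$, to infinitely many copies of Example \ref{surface}.

\begin{prop}\label{counter}
There are a real noetherian domain $A$ of dimension two, with integral closure $A'$, and a non-zero $z\in A$ such that $A_z\to A'_z$ is centrally subintegral and $\Ess(A,\K(A))$ is infinite.
\end{prop}

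\begin{proof}
In $T=\R[z,t_1,t_2,\ldots]$ put $u_i=t_i^2-1$ and $v_i=(u_i^2+z^2)t_i$. Let $R$ be the $\R$-algebra generated by $z$ and all the $u_i,v_i$. Let $R_n$ (resp. $Q_n$) be the subalgebra generated by $z$ and the $u_i,v_i$ with $i\leq n$ (resp. $i\neq n$).

The ring $R$ is free over $\R[z,u_1,u_2,\ldots]$ on the square-free monomials in the $v_i$. These monomials remain independent over $\R[u_1,u_2,\ldots]$ in $T/zT$. So $zR=zT\cap R$ is prime, and the same holds for $R_n$ and $Q_n$. Put $P_i=(z,u_i,v_i)R$. Since $R=Q_i+P_i$, the ideal $P_i$ is the contraction of each of the two primes $(z,t_i\pm1)$ of $T$. So the $P_i$ are pairwise incomparable primes, $P_i\cap Q_i=zQ_i$, and $P_i\cap R_n=zR_n$ for $i>n$. We set
$$S=R\setminus\bigcup_iP_i,\qquad A=S^{-1}R.$$
Then $A$ is real and $A'=S^{-1}T$.

We show that $A$ is noetherian. Every non-zero element of $Q_i$ is the product of a power of $z$ and an element outside $zQ_i$. Hence $V_i=(Q_i)_{zQ_i}$ is a discrete valuation ring. The ring $R_{P_i}$ is a localization of $V_i[u_i,v_i]$, which is finite over $V_i[u_i]$. So $R_{P_i}$ is noetherian, and its dimension is two because $(0)\subsetneq zR\subsetneq P_i$.

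Let $g\in R_n\setminus zR$, and let $J$ be an ideal of $R$ containing $g$ and disjoint from $S$. For $m\geq n$ the ideal $J\cap R_m$ lies in $P_1\cup\cdots\cup P_m$. By prime avoidance it lies in a single $P_i$, and $i\leq n$ because $g\in J$. Some index occurs for infinitely many $m$, so $J$ lies in one of $P_1,\ldots,P_n$. Thus $A/gA$ has finitely many maximal ideals, with noetherian localizations, and is therefore noetherian. Every prime of $A$ other than $(0)$ and $zA$ contains such a $g$. So all primes of $A$ are finitely generated, and $A$ is noetherian by Cohen's theorem. Its maximal ideals are the $\m_i=P_iA$.

Finally, a central prime $\p$ of $A$ containing $u_i^2+z^2$ contains $z$, $u_i$ and $v_i$, so it equals $\m_i$. Hence $t_i\in A_\p$ for every central prime $\p\neq\m_i$. In particular $A_\p=A'_\p$ for every central prime not containing $z$, so $A_z\to A'_z$ is centrally subintegral. The primes $(z,t_i\pm1)A'$ are central by Lemma \ref{basic}, and they lie over $\m_i$. So $\NG(t_i)=\{\m_i\}$, and every $\m_i$ is essential.
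\end{proof}

\begin{ex}
Cases 1) and 4) of Theorem \ref{finite} cannot be merged. Keep the notation of the previous proof, and put $K=\K(A)$,
$$A_1=A+XK[X],\qquad B=A_1[1/X]=K[X,1/X].$$
Then $B$ is of finite type over $A_1$. The space $\Sp A_1$ is noetherian, being the union of $\V(X)\simeq\Sp A$ and $\D(X)\simeq\Sp B$. The integral and birational closure of $A_1$ in $B$ is $A'+XK[X]$, and its primes $(z,t_i\pm1)A'+XK[X]$ are central by Lemma \ref{basic}. Since $Xt_i$ and $(u_i^2+z^2)t_i$ lie in $A_1$, we get as above $\NG(t_i)=\{\m_i+XK[X]\}$. So $\Ess(A_1,B)$ is infinite.
\end{ex}

\section{Localization}\label{sec6}

Classical seminormalization commutes with localization for arbitrary rings \cite[Cor. 1.6]{LV}. In the central case, the proof in \cite{Mo} goes through a finite decomposition. We have just seen that there may be none, but the compactness of the sets $\NG(b)$ is enough.

\begin{thm}\label{loc}
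Let $A\to B$ be an extension of domains and let $S$ be a multiplicative subset of $A$. Then
$$S^{-1}(A^{s_c,*}_B)=(S^{-1}A)^{s_c,*}_{S^{-1}B}.$$
If $A$ is real, then moreover
$$\Ess(S^{-1}A,S^{-1}B)=\{S^{-1}\p\mid\p\in\Ess(A,B),\ \p\cap S=\emptyset\}.$$
\end{thm}

\begin{proof}
Integral closure and intersection with $\K(A)$ commute with localization. By Theorem \ref{exist} this settles the case where $A$ is not real. In the real case it allows us to assume that $A\to B$ is integral and birational.

We identify $\Sp S^{-1}A$ with $U=\bigcap_{s\in S}\D(s)$. By Lemma \ref{basic} we have $\RCent S^{-1}A=U\cap\RCent A$. For $\p$ in this set, the rings $A_\p$ and $B_\p$ are unchanged by the localization. So for $b\in B$ and $s_0\in S$, the set $\NG(b/s_0)$ of the localized extension is $\NG(b)\cap U$.

By Proposition \ref{locus} and compactness, $\NG(b)\cap U$ is empty if and only if $\NG(sb)=\NG(b)\cap\D(s)$ is empty for some $s\in S$. In other words, $b/s_0\in(S^{-1}A)^{s_c,*}_{S^{-1}B}$ if and only if $sb\in A^{s_c,*}_B$ for some $s\in S$. This is the first equality.

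A prime contained in an element of $U$ belongs to $U$. So the minimal elements of $\NG(b)\cap U$ are the minimal elements of $\NG(b)$ lying in $U$, which gives the second equality.
\end{proof}

Since equality of modules can be tested at maximal ideals, we obtain:

\begin{cor}
Let $A\to B$ be an extension of domains. Then $A$ is $s_c$-normal in $B$ if and only if $A_\m$ is $s_c$-normal in $B_\m$ for every maximal ideal $\m$ of $A$.
\end{cor}

Combining Theorem \ref{loc} with case 2) of Theorem \ref{finite}, we see that over a noetherian domain the decomposition is always finite after localization at a prime. By Proposition \ref{counter} it need not be finite globally.

\begin{cor}
Let $A\to B$ be any extension of domains, with $A$ real and noetherian. Every prime $\p$ of $A$ contains only finitely many essential primes, and $(A^{s_c,*}_B)_\p$ is obtained from $(\widetilde A'_B)_\p$ by successive elementary central gluings over them.
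\end{cor}

\end{document}
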